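\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\hh}{\hat h}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\begin{document}
\title{Transmitter Cooperation with Topological Knowledge: A Cube-Root Law for Every Topology and Coherence Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
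\maketitle

\begin{abstract}
We consider partially connected wireless networks whose transmitters share messages but know nothing about the channel realization except the connectivity graph. The degrees of freedom (DoF) of this problem have been determined only for special topologies. We characterize them, up to a fixed power, for every topology and every coherence time $\tau$. Let $\theta$ be the average DoF per user obtained by linear precoding inside one coherence block, with no joint transmission and with interference treated as noise. We prove that no code, even a nonlinear one with all messages at all transmitters, achieves on average more than $\min\{\frac52\theta^{1/3},(2\tau+4)\theta\ln(e/\theta)\}$ DoF per user. The first bound depends neither on the network size nor on $\tau$, and rests on an entropic form of the multilinear Kakeya inequality. For linear codes it improves to $2\theta^{1/2}$, which is tight up to a constant factor. We also show that the supremum of $\theta$ over $\tau$ is a linear index coding capacity, and deduce that on almost every $K$-cell topology the DoF per user vanish polynomially in $K$, however slowly the channel fades.
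\end{abstract}

\section{Introduction}
Cooperation among base stations turns an interference network into a distributed broadcast channel. With perfect channel state information at the transmitters (CSIT), this removes the cost of interference at high signal-to-noise ratio. Without CSIT, the degrees of freedom (DoF) of a fully connected network of statistically identical single-antenna users collapse to one \cite{JG}, and CSIT of finite precision does not restore them \cite{AIS}. Actual networks are only partially connected, however, and their connectivity changes slowly enough to be learnt. The use of this knowledge alone is the subject of topological interference management (TIM), which was related to index coding under slow fading in \cite{Jafar} and studied under fast fading in \cite{NA}.

Yi and Gesbert \cite{YG} added message sharing to this framework, obtaining the TIM-CoMP problem. They gave several achievable schemes and three outer bounds. These meet for three-cell, triangular and cyclic Wyner-type networks, and they identify when time division is optimal. For general topologies the authors asked how good simple schemes are, whether it helps to give every message to every transmitter, how much sharing is really needed, whether nonlinear codes are necessary, and whether the problem is tightly related to index coding.

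Later work has treated particular topologies or particular schemes. Without cooperation, orthogonal access achieves the all-unicast DoF region exactly for chordal bipartite topologies \cite{YSJG}. Linear cooperation does not help in Wyner networks \cite{ElGamal}. For coherence time one, linear schemes were analyzed through matroids in \cite{NEA}, and aligned image sets gave new information theoretic bounds in \cite{DJ}. Closest in spirit to our work is \cite{CWJ}, which determines the largest gain of cooperation over treating interference as noise in certain weak interference regimes, also for coherence time one. To our knowledge, no published outer bound for TIM-CoMP has an approximation guarantee valid for all topologies.

Long coherence times pose a particular obstacle. The aligned images argument uses a fresh channel coefficient in each channel use. In a block of length $\tau$, a few coefficients determine a $\tau$-dimensional output. As they vary, each codeword traces a subspace, and a converse must control how these subspaces overlap. This is a problem of Kakeya type. We show that the multilinear Kakeya inequality \cite{BCT,Guth,BG,CV} gives enough control to compare an arbitrary code with a simple linear one.

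Our contributions are as follows.
\begin{itemize}
\item Section III takes a geometric perspective. For every topology and coherence time, the optimal average DoF per user $\bar d$ satisfy
\begin{equation}\label{eq:main}
\theta\le\bar d\le\min\Big\{\tfrac52\,\theta^{1/3},\ (2\tau+4)\,\theta\ln\frac e\theta\Big\},
\end{equation}
where $\theta$ is achieved by linear precoding in a single block without joint transmission. Thus full message sharing, joint transmission, coding across blocks and nonlinear coding together gain at most a fixed power. At any fixed coherence time they gain at most a logarithmic factor.
\item Section IV takes an algebraic perspective. For linear cooperative schemes we improve the cube root to a square root, and we show that a square-root gain does occur.
\item Section V gives a two-sided relation to linear index coding. As an application, we obtain a polynomially vanishing outer bound for almost every topology.
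\end{itemize}

\underline{\bf Notation}: We write $[n]=\{1,\dots,n\}$ and $W_\Ac=(W_k)_{k\in\Ac}$. The floor $\lfloor\cdot\rfloor$ acts on the real and imaginary parts of every entry. For Hermitian matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. For positive definite $Q$ we put $\|u\|_Q^2=u^*Q^{-1}u$, and $|u|$ is the Euclidean norm. The imaginary unit is $\mathrm i$, $\log$ is in base 2, and $\ln$ is the natural logarithm.

\section{System Model}
\subsection{Channel Model}
There are $M$ transmitters and $K$ receivers, each with one antenna. The case $M=K$ is the $K$-cell network of \cite{YG}. Receiver $j$ hears a nonempty set $\Tc_j\subseteq[M]$ of transmitters, and we put $\Rc_i=\{j:i\in\Tc_j\}$. The received signals are
\begin{equation}
Y_j(t)=\sum_{i\in\Tc_j}h_{ji}(t)X_i(t)+Z_j(t),
\end{equation}
with unit-variance complex white Gaussian noise and average power at most $P$ at each transmitter. The gains are constant over blocks of $\tau$ channel uses, and are independent and identically distributed over links and blocks. We assume only that a gain $h$ has finite differential entropy and that $\E\log(1+|h|)<\infty$. The receivers know the gains. The transmitters know only the topology, $\tau$ and the fading law.

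The messages $W=(W_1,\dots,W_K)$ are independent and uniform, and Receiver $j$ wants $W_j$. We prove the outer bounds under \emph{full sharing}, where each $X_i^n$ is an arbitrary function of $W$. Our achievable schemes need only the sharing of \cite{YG}, where Transmitter $i$ knows $W_{\Rc_i}$. All results therefore hold in both models.

\subsection{Definitions}
Throughout, $\Jc$ is a nonempty set of receivers and $J=|\Jc|$.

\begin{definition}[Sum and Symmetric DoF]
With $\mathcal C(P)$ the capacity region,
\[
d_\Sigma(\Jc)=\limsup_{P\to\infty}\sup_{\mathcal C(P)}\frac{\sum_{j\in\Jc}R_j}{\log P},\qquad
d_\sym=\limsup_{P\to\infty}\sup_{\mathcal C(P)}\frac{\min_jR_j}{\log P}.
\]
\end{definition}

\begin{definition}[Precoding Number]
Given $\tau\times\tau$ Hermitian matrices $Q_j\succeq I$ $(j\in\Jc)$ and a set $\Ac\subseteq\Jc$, put
\begin{equation}\label{eq:rho}
D_i(\Ac)=\Big(P^{-1}I+\sum_{k\in\Ac\cap\Rc_i}Q_k^{-1}\Big)^{-1},\qquad
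\rho_j(\Ac)=\log\frac{\det\big(Q_j+\sum_{i\in\Tc_j}D_i(\Ac)\big)}{\det Q_j}.
\end{equation}
Let $S(P)$ be the supremum of $\sum_{j\in\Jc}\rho_j(\Jc\setminus j)$ over all such matrices. The {\bf precoding number} is
\[
\sigma_\tau(\Jc)=\lim_{P\to\infty}\frac{S(P)}{\tau\log P}.
\]
\end{definition}

The limit exists because $2^{S(P)}$ is semialgebraic (Fact~\ref{fact:sa} in Appendix~\ref{app:pre}), and $1\le\sigma_\tau(\Jc)\le J$. One should think of $Q_j$ as the interference covariance that Receiver $j$ tolerates. Then $D_i(\Ac)$ is a transmit covariance that all receivers in $\Ac$ tolerate. In \eqref{eq:main}, $\theta=\sigma_\tau([K])/K$ and $\bar d=d_\Sigma([K])/K$.

Letting $Q_k$ tend to infinity for $k\notin\Bc$ shows that $\sum_{j\in\Bc}\rho_j(\Bc\setminus j)\le S(P)$ for every $\Bc\subseteq\Jc$. Hence, if $j$ is uniform on $\Jc$ and $\Ac$ is a uniform $s$-subset of $\Jc\setminus j$, then for any fixed matrices
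\begin{equation}\label{eq:sample}
\E\,\rho_j(\Ac)\le\frac{S(P)}{s+1}.
\end{equation}
This is the backwards analysis of random sampling familiar from computational geometry \cite{CS}.

\section{A Geometric Perspective}
We first show that the precoding number is achievable, and then give two outer bounds in terms of the same number.

\subsection{Single-Block Precoding}
\begin{theorem}[Achievable DoF via Precoding]\label{thm:ach}
For every topology and coherence time, $d_\Sigma(\Jc)\ge\sigma_\tau(\Jc)$. This is achieved by sending each data stream from a single transmitter and treating interference as noise.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

\begin{example}\label{ex:fast}\normalfont
For $\tau=1$, write $Q_j=P^{q_j}$. Up to a vanishing term, $\rho_j(\Jc\setminus j)/\log P$ is the measure of the set of levels $u\in(q_j,1)$ at which some transmitter in $\Tc_j$ is heard by no other $k\in\Jc$ with $q_k<u$. At each level, the receivers counted and their transmitters form an induced matching. Conversely, an induced matching is realized by taking $q_j=0$ on it and $q_j=1$ elsewhere. So $\sigma_1(\Jc)$ equals the size $\nu(\Jc)$ of the largest induced matching into $\Jc$, which is the sum DoF of orthogonal access. For larger $\tau$, the matrices $Q_j$ also describe interference alignment. \hfill$\square$
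\end{example}

\subsection{Outer Bound via the Multilinear Kakeya Inequality}
The following is our main result.

\begin{theorem}[Cube-Root Law]\label{thm:cube}
For every topology, every coherence time and every set $\Jc$ of receivers,
\[
\frac{d_\Sigma(\Jc)}{J}\le\frac52\left(\frac{\sigma_\tau(\Jc)}{J}\right)^{1/3}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:cube}.
\end{proof}

The idea is as follows. If a receiver decodes $d$ DoF, then its output entropy drops by $d$ DoF once its message is given. The multilinear Kakeya inequality forces the codewords consistent with one typical output into an ellipsoid, whose log-volume is at most this smaller entropy. This is an entropic version of the planiness estimate of Guth \cite{Guth}.

Now let a genie reveal the outputs of about $\sigma_\tau/d$ random receivers. Their ellipsoids confine the transmitters. They must then also confine most other receivers, since otherwise they would define a precoding scheme better than $\sigma_\tau$. Each such round lowers the output entropy of a typical receiver by about $d$ DoF, as long as its message is still unknown. So within about $1/d$ rounds the messages are revealed, at a cost of $\sigma_\tau/d^2$ outputs. Comparing this cost with $Jd$ gives the cube root.

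\subsection{Outer Bound via Minimal Descriptions}
When the coherence time is moderate, the power can be replaced by a factor.

\begin{theorem}[Outer Bound for Bounded Coherence Time]\label{thm:tau}
For every topology, every coherence time and every set $\Jc$ of receivers,
\[
d_\Sigma(\Jc)\le(2\tau+4)\,\sigma_\tau(\Jc)\ln\frac{eJ}{\sigma_\tau(\Jc)}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:tau}.
\end{proof}

Here each receiver is assigned an ellipsoidal description of the inputs it hears, chosen to minimize information plus a multiple of log-volume. Minimality has two consequences. The description determines the message, by a collision estimate in the spirit of aligned image sets \cite{AIS}. Moreover, given the descriptions of a set $\Ac$ of other receivers, its information is at most $2\tau+4$ times $\rho_j(\Ac)$. Revealing the descriptions in random order gives the logarithm. The use of an extremal description is akin to the spreadness arguments of \cite{ALWZ}.

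\subsection{The Approximate Optimality of Single-Block Precoding}
By Theorems \ref{thm:ach} and \ref{thm:cube}, a sequence of networks has average DoF bounded away from zero under some cooperative code if and only if it does under single-block precoding. For the symmetric DoF we have the following.

\begin{corollary}[Symmetric DoF]\label{cor:sym}
Let $\theta_*=\min_\Jc\sigma_\tau(\Jc)/|\Jc|$. Then
\[
\frac{\theta_*}{1+\ln K}\le d_\sym\le\min\Big\{\tfrac52\,\theta_*^{1/3},\ (2\tau+4)\,\theta_*\ln\frac e{\theta_*}\Big\},
\]
and the lower bound needs no joint transmission.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:ach}.
\end{proof}

\section{An Algebraic Perspective}
We now replace ellipsoids by subspaces. This identifies the precoding number for long coherence times and gives a sharp bound for linear schemes.

\subsection{Subspace Alignment}
\begin{definition}[Alignment Number]
Given subspaces $E_j\subseteq\CC^n$ $(j\in\Jc)$ and a set $\Ac\subseteq\Jc$, put
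\[
F_i(\Ac)=\bigcap_{k\in\Ac\cap\Rc_i}E_k,\qquad
\gamma_j(\Ac)=\dim\Big(E_j+\sum_{i\in\Tc_j}F_i(\Ac)\Big)-\dim E_j,
\]
where an empty intersection is $\CC^n$. Let $\alpha_n(\Jc)$ be the maximum of $\frac1n\sum_{j\in\Jc}\gamma_j(\Jc\setminus j)$ over all such subspaces. The {\bf alignment number} is $\alpha(\Jc)=\sup_n\alpha_n(\Jc)$.
\end{definition}

The subspaces define a scheme in the usual way. Receiver $j$ is given $\gamma_j(\Jc\setminus j)$ beamforming vectors that are independent modulo $E_j$. Each is taken from some $F_i(\Jc\setminus j)$ with $i\in\Tc_j$, and is sent by Transmitter $i$. All interference at Receiver $j$ then lies in $E_j$.

\begin{theorem}[Ellipsoids and Subspaces]\label{thm:sub}
For every $\tau$, $\alpha_\tau(\Jc)\le\sigma_\tau(\Jc)\le\alpha(\Jc)$. In particular, $\sup_\tau\sigma_\tau(\Jc)=\alpha(\Jc)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sub}.
\end{proof}

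\subsection{Outer Bound for Linear Cooperation}
In a \emph{linear scheme} over $n=N\tau$ channel uses, each $X_i^n$ is a linear function of the symbol vectors $w_j\in\CC^{m_j}$ of all receivers. The noiseless output of Receiver $j$ must determine $w_j$ for almost every channel realization. The scheme then achieves $m_j/n$ DoF for Receiver $j$.

\begin{theorem}[Square-Root Law]\label{thm:lin}
Every linear scheme satisfies
\[
\frac1J\sum_{j\in\Jc}\frac{m_j}{n}\le2\left(\frac{\sigma_\tau(\Jc)}{J}\right)^{1/2}.
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lin}.
\end{proof}

The next example shows that Theorem~\ref{thm:lin} is tight up to a constant factor. It also shows that the exponent in Theorem~\ref{thm:cube} cannot exceed $1/2$, and that the factor in Theorem~\ref{thm:tau} must depend on $\tau$.

\begin{example}\label{ex:stair}\normalfont
Take transmitters $a_1,\dots,a_K,b_1,\dots,b_K$, and let Receiver $j$ hear $a_1,\dots,a_j$ and $b_j,\dots,b_K$. The spaces $F_i([K]\setminus j)$ of these two groups lie in $\bigcap_{k>j}E_k$ and in $\bigcap_{k<j}E_k$, respectively. Hence
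\[
\gamma_j([K]\setminus j)\le\Big(\dim\bigcap_{k>j}E_k-\dim\bigcap_{k\ge j}E_k\Big)+\Big(\dim\bigcap_{k<j}E_k-\dim\bigcap_{k\le j}E_k\Big).
\]
Both terms telescope over $j$. So $\sigma_\tau([K])\le\alpha([K])\le2$ for every $\tau$.

For a cooperative scheme, let $w_k\in\bigwedge^p\CC^K$, with $\mathbf e_1,\dots,\mathbf e_K$ the standard basis. Let $\iota_l$ denote contraction with the $l$-th coordinate functional. In a first group of $\binom K{p+1}$ slots, each $a_k$ sends $\mathbf e_k\wedge w_k$. In the $k$-th of $K$ further groups of $\binom K{p-1}$ slots, each $b_l$ with $l\ge k$ sends $\iota_lw_k$. Every transmitter uses only messages of receivers that hear it.

Let all slots lie in one block. Write $f_k$ and $g_l$ for the gains from $a_k$ and $b_l$ to Receiver $j$, and put $\iota=\sum_{l\ge j}g_l\iota_l$. The receiver observes $u=\sum_{k\le j}f_k\,\mathbf e_k\wedge w_k$, and $v_k=\iota w_k$ for each $k\le j$. The classical identity $\iota(\mathbf e_k\wedge w)+\mathbf e_k\wedge\iota w=(\iota\mathbf e_k)w$ gives
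\[
\iota u+\sum_{k\le j}f_k\,\mathbf e_k\wedge v_k=f_jg_jw_j .
\]
So every receiver decodes $\binom Kp$ symbols. The number of slots per symbol is $\frac{K-p}{p+1}+\frac{Kp}{K-p+1}$, which is $(2+o(1))\sqrt K$ for $p=\lfloor\sqrt K\rfloor$. Thus $d_\sym\ge(\frac12-o(1))K^{-1/2}$ for a suitable coherence time, while $\theta\le2/K$. \hfill$\square$
\end{example}

\section{Relation to Index Coding Problems}
Consider the index coding problem with a message $W_{ij}$ for each $j\in\Jc$ and $i\in\Tc_j$. Receiver $j$ wants all $W_{ij}$, and knows all $W_{i'k}$ with $i'\notin\Tc_j$. This is the all-unicast problem of \cite{YSJG}. A linear code over $\CC$ for it is decodable exactly when the vectors of Receiver $j$ are independent modulo the span $E_j$ of the other vectors unknown to it \cite{Jafar}. So $\alpha(\Jc)$ is its linear sum capacity over $\CC$. Theorems \ref{thm:ach}, \ref{thm:cube} and \ref{thm:sub} now give a relation in both directions.

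\begin{corollary}[TIM-CoMP and Linear Index Coding]\label{cor:ic}
For every topology,
\[
\frac{\alpha(\Jc)}J\le\sup_\tau\frac{d_\Sigma(\Jc)}J\le\frac52\left(\frac{\alpha(\Jc)}J\right)^{1/3}.
\]
\end{corollary}

Every outer bound for \emph{linear} index coding thus yields an \emph{information theoretic} outer bound for TIM-CoMP. For instance, in chordal bipartite topologies orthogonal access achieves the all-unicast DoF region \cite{YSJG}. There $\alpha(\Jc)=\nu(\Jc)$, so Theorems \ref{thm:cube} and \ref{thm:tau} hold with $\nu(\Jc)$ in place of $\sigma_\tau(\Jc)$.

A second application concerns typical topologies. For these the index coding bound of \cite{YG} is trivial, because it gives each receiver all other messages as side information.

\begin{theorem}[Almost Every Topology]\label{thm:rand}
Let $M=K$, and let each link be present independently with probability $1/2$. There is an absolute constant $C$ such that, with probability tending to one as $K\to\infty$,
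\[
d_\sym\le\frac{d_\Sigma([K])}K\le C\left(\frac{\log K}K\right)^{1/30}
\]
for all coherence times simultaneously.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:rand}.
\end{proof}

The tight bound for scalar linear index codes on random graphs \cite{GRW} does not apply here, since $\alpha$ allows unlimited block length and a free choice of transmitters. We use instead the tensor product argument for complementary graphs, known from \cite{LS,HL} and, for vector codes, from \cite{BC}. The exponent has not been optimized.

\section{Discussion}
We have shown that one single-block optimization determines the DoF of TIM-CoMP up to a fixed power, for every topology and coherence time. This gives quantitative answers to the questions of \cite{YG}. Full sharing and nonlinear coding gain at most a fixed power over schemes that place each stream at one transmitter. Sharing itself does gain a power on some topologies. At a fixed coherence time all these gains are at most logarithmic, and for $\tau=1$ the reference scheme is orthogonal access. The problem is polynomially equivalent to a linear index coding problem when the coherence time is unrestricted.

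Several questions remain open. The best exponent in Theorem~\ref{theorem-placeholder-guard}\unskip\ lies between $1/3$ and $1/2$, and we have determined it only for linear schemes. We do not know the right dependence on $\tau$ in Theorem~\ref{thm:tau}, since Example~\ref{ex:stair} uses a very long block. Finally, our characterization is structural. It gives no efficient algorithm for $\sigma_\tau$ or $\alpha$.

\appendix
\subsection{Preliminaries}\label{app:pre}
We use the following two published results.

\begin{fact}[Multilinear Kakeya Inequality \cite{Guth,BG}, in the form of {\cite[Theorem 1]{CV}}]\label{fact:kak}
Let $d\ge2$, and consider $d$ families of tubes in $\RR^d$. Each tube $T$ is the $1$-neighborhood of a line with unit direction $e(T)$ and has a weight $a_T\ge0$. If the weights in each family sum to one, then
\[
\int_{\RR^d}\Big(\sum_{T_1\ni u,\dots,T_d\ni u}a_{T_1}\cdots a_{T_d}\,\big|\det(e(T_1),\dots,e(T_d))\big|\Big)^{\frac1{d-1}}du\le C_d,
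\]
where $T_l$ ranges over the $l$-th family.
\end{fact}
By scaling, the same holds for tubes of any fixed radius.

\begin{fact}[Semialgebraic Functions \cite{BCR,vdD}]\label{fact:sa}
A finite supremum of a semialgebraic function over a semialgebraic family of sets is semialgebraic in the parameter. A semialgebraic family of nonempty sets has a semialgebraic selection. For large $P$, a semialgebraic function of $P$ is a convergent Laurent series in $P^{-1/q}$ for some positive integer $q$.
\end{fact}

In the converse proofs, $C$ and $c>0$ denote constants, and $O(n)$ is a term bounded by a constant times $n$. Constants may depend on the topology, $\tau$, the fading law and parameters fixed before $P$. They never depend on $P$, $n$ or the code. We take $P\ge1$ and a code of length $n=N\tau$ from a sequence with vanishing error probability, with $n$ large.

\subsubsection{Discretization}
Let $L=\lceil\sqrt P\rceil$. Write the input of Transmitter $i$ in block $b$ as $Lx^\circ_{i,b}+x_{i,b}$, where $x^\circ_{i,b}$ has Gaussian integer entries and all real and imaginary parts of $x_{i,b}\in\CC^\tau$ lie in $[-L/2,L/2)$. Then $|x_{i,b}|^2\le2\tau P$. Put
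\[
\hh_{ji,b}=\frac{\lfloor Lh_{ji,b}\rfloor}L,\qquad
y_{j,b}=\Big\lfloor\sum_{i\in\Tc_j}\hh_{ji,b}\,x_{i,b}\Big\rfloor,\qquad
z_{j,b}=(\hh_{j,b},y_{j,b}),
\]
where $\hh_{j,b}=(\hh_{ji,b})_{i\in\Tc_j}$. Omitting $b$ collects all $N$ blocks. Since the gains have finite differential entropy,
\begin{equation}\label{eq:Hh}
H(\hh_{j,b})\ge2|\Tc_j|\log L-C.
\end{equation}

\begin{lemma}\label{lem:fano}
$H(W_j|z_j)=O(n)$.
\end{lemma}
\begin{proof}
The entries of $x^\circ$ have bounded average second moment, so $H(x^\circ)=O(n)$. Let $Y'$ be the output of Receiver $j$ minus $y_j$ and minus the contribution of $Lx^\circ$. It equals the noise plus an entrywise bounded function of $W$ and the gains $h_j$. So $I(W_j;Y'|y_j,x^\circ,h_j)$ is at most the differential entropy of $Y'$ minus that of the noise, which is $O(n)$. The output is a function of $(y_j,x^\circ,Y',h_j)$. Hence
\[
I(W_j;Y_j^n|h_j)\le I(W_j;y_j|h_j)+O(n)=I(W_j;z_j)+O(n),
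\]
and Fano's inequality completes the proof.
\end{proof}

\subsubsection{Covers}
A \emph{cover} for Receiver $j$ is a discrete random variable $V=(c_b,Q_b)_{b\in[N]}$, jointly distributed with $W$, such that almost surely
\[
Q_b\succeq I\quad\text{and}\quad\|x_{i,b}-c_{i,b}\|_{Q_b}\le1\qquad\text{for all }i\in\Tc_j,\ b\in[N].
\]
Its volume is $\vol(V)=\E\sum_b\log\det Q_b$. Given covers $V_k$ for the receivers $k\in\Jc$, we write $D_{i,b}(\Ac)$ and $\rho_{j,b}(\Ac)$ for the quantities \eqref{eq:rho} formed from their matrices in block $b$.

We use the following count, obtained by placing a unit cube at each point. If $Q\succeq I$ is $p\times p$, then
\begin{equation}\label{eq:count}
\#\{u\in\ZZ[\mathrm i]^p:\|u-u_0\|_Q\le R\}\le C(R+1)^{2p}\det Q .
\end{equation}

\begin{lemma}\label{lem:cover}
(a) If $V$ is a cover for Receiver $j$ and $(W,V)$ is independent of $\hh_j$, then $H(y_j|\hh_j,V)\le\vol(V)+O(n)$. In particular, $H(y_j|\hh_j)\le n\log P+O(n)$.

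(b) Let $x'$ be the input of any message tuple that satisfies the constraints of the realized covers $V_\Ac$. Then $\|x_{i,b}-x'_{i,b}\|_{D_{i,b}(\Ac)}\le C$ for all $i$ and $b$.

(c) If $(W,V_\Ac)$ is independent of $\hh_j$, then
\[
H(y_j|\hh_j,V_\Ac)\le\E\sum_b\log\det\Big(I+\sum_{i\in\Tc_j}D_{i,b}(\Ac)\Big)+O(n).
\]
\end{lemma}
\begin{proof}
Given $V$ and $\hh_j$, the vector $y_{j,b}$ is within $Q_b$-distance $\sum_i|\hh_{ji,b}|+\sqrt{2\tau}$ of a known point. So (a) follows from \eqref{eq:count} and the logarithmic moment assumption. Its second claim uses $c_b=0$ and $Q_b=2\tau PI$. In (b), the squared norm of $u=x_{i,b}-x'_{i,b}$ is $|u|^2/P+\sum_{k\in\Ac\cap\Rc_i}\|u\|^2_{Q_{k,b}}\le8\tau+4K$. For (c), take the first message tuple that satisfies the constraints of $V_\Ac$. By (b), its input and a constant multiple of $I+\sum_{i\in\Tc_j}D_{i,b}(\Ac)$ form a cover that is a function of $V_\Ac$. Now apply (a).
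\end{proof}

\subsection{Proofs of Theorem~\ref{thm:ach} and Corollary~\ref{cor:sym}}\label{app:ach}
Fix the matrices $Q_j$, and split $W_j$ into independent parts, one for each $i\in\Tc_j$. In each block, Transmitter $i$ sends the sum over $j\in\Jc\cap\Rc_i$ of independent Gaussian vectors with covariances $D_i(\Jc\setminus j)/K$. The power constraint holds because $D_i\preceq PI$.

For $i\in\Tc_j$ and $k\ne j$ we have $D_i(\Jc\setminus k)\preceq Q_j$. Consider a block in which all gains of Receiver $j$ have modulus in $[\varepsilon,1/\varepsilon]$. Noise plus interference has covariance at most $C_\varepsilon Q_j$, and the desired signal has covariance at least $\sum_{i\in\Tc_j}D_i(\Jc\setminus j)/C_\varepsilon$. The resulting Gaussian multiple access channel carries at least $\rho_j(\Jc\setminus j)-2\tau\log C_\varepsilon$ bits in such a block. The fraction of these blocks tends to one as $\varepsilon\to0$. This proves the theorem.

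The upper bounds in the corollary follow from Theorems \ref{thm:cube} and \ref{thm:tau} for a minimizing set $\Jc$. For the lower bound, take weights $\lambda_1\ge\dots\ge\lambda_K\ge0$ with sum one, after relabeling the receivers. Let $\Phi$ be the largest weighted sum rate of the above schemes. Serving $[k]$ gives $\Phi\ge\lambda_kk(\theta_*-o(1))\log P$ for each $k$. Dividing by $k$ and summing gives $\Phi(1+\ln K)\ge(\theta_*-o(1))\log P$, uniformly in the weights. Time sharing and the minimax theorem give the symmetric rate.

\subsection{Proof of Theorem~\ref{thm:cube}}\label{app:cube}
\subsubsection{An ellipsoid from one channel output}
We first treat one receiver and one block, and drop both indices.

\begin{lemma}\label{lem:kak}
Fix $\eta>0$. Let $x=(x_i)_{i\in\Tc}$ be independent of $\hh$ and take finitely many values, with all real and imaginary parts in $[-L/2,L/2)$. Then there is a finitely valued pair $(c,Q)$ with $Q\succeq I$ and $\|x_i-c_i\|_Q\le1$ for all $i\in\Tc$, such that
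\[
\E\log\det Q\le H(y|\hh)+\eta\tau\log P+C .
\]
The pair is a function of $z$, of independent randomness and of one further bit. The constant $C$ does not depend on the law of $x$.
\end{lemma}
\begin{proof}
Let $m=2\tau$, $t=2|\Tc|$ and $d=m+t$. Let $\xi$ be the real $m\times t$ matrix whose columns $\xi_e$ are the real forms of the vectors $x_i/L$ and $\mathrm ix_i/L$. Let $g\in\ZZ^t$ be the real form of $L\hh$, ordered so that $y=\lfloor\xi g\rfloor$. We identify $z$ with $(g,y)\in\ZZ^d$.

Fix an integer $r\ge4mt/\eta$. For each $a\in\{0,\dots,r\}$ and $e\in[t]$, draw an independent sample of $\xi$ from its conditional law given $z$, and let $u_{a,e}$ be its $e$-th column. Put
\[
\Gamma=I+L^2\sum_{e=1}^t\sum_{a=1}^r(u_{a,e}-u_{0,e})(u_{a,e}-u_{0,e})^{\mathsf T}.
\]

\emph{Step 1: Volume.} We claim that
\begin{equation}\label{eq:Gamma}
\tfrac12\E\log\det\Gamma\le H(y|g)+C.
\end{equation}
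With $\mathbf 1_e$ denoting a standard basis vector, consider in $\RR^t\times\RR^m$ the vectors
\[
v_{a,e}=L(\mathbf 1_e,u_{a,e}),\qquad v_f=(0,\mathbf 1_f)\quad(f\in[m]).
\]
For a set $\Omega$ of $d$ of their indices, let $\delta_\Omega$ be the absolute value of the corresponding determinant. By the Cauchy--Binet formula, some $m$ of the vectors $\mathbf 1_f$ and $L(u_{a,e}-u_{0,e})$ have determinant at least $c\sqrt{\det\Gamma}$ in absolute value. Take their indices together with the $t$ indices $(0,e)$, and subtract $v_{0,e}$ from each $v_{a,e}$. This shows that
\begin{equation}\label{eq:CB}
\sum_\Omega\delta_\Omega\ge cL^t\sqrt{\det\Gamma}.
\end{equation}

Let $q$ be the distribution on $\ZZ$ proportional to $(L+|u|)^{-2}$, and put $q(g)=\prod_eq(g_e)$. The normalizing sum lies between $1/L$ and $3/L$, so $q(u)\le1/L$. Let $p$ be the law of $g$. The moment assumption and \eqref{eq:Hh} give
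\begin{equation}\label{eq:q}
-\E\log q(g)\le t\log L+C,\qquad \E\log\frac{p(g)}{q(g)}\le C .
\end{equation}
Define a probability distribution on $\ZZ^d$ by $\mu(g,y)=q(g)\Pr(\lfloor\xi g\rfloor=y)$, where the probability is over $\xi$ alone.

To each index we attach a family of tubes of radius $\sqrt d$ with total weight one.
\begin{itemize}
\item For $(a,e)$, there is one tube for each value $\xi'$ of $\xi$ and each $g'\in\ZZ^t$ with $g'_e=0$. Its axis is $\{(g'+s\mathbf 1_e,\ \xi'(g'+s\mathbf 1_e)):s\in\RR\}$, and its weight is $\Pr(\xi=\xi')\prod_{e'\ne e}q(g'_{e'})$.
\item For $f$, there is one tube for each $z\in\ZZ^d$. Its axis passes through $z$ in direction $v_f$, and its weight is $\mu(z)$.
\end{itemize}
Fix $z=(g,y)$ of positive probability, and consider the cube $z+[0,1)^d$. In family $f$, the tube of $z$ contains this cube. In family $(a,e)$, so does every tube for which $\lfloor\xi'g\rfloor=y$ and $g'$ agrees with $g$ outside coordinate $e$, because its axis meets the cube. The latter tubes have total weight $\mu(z)/q(g_e)\ge L\mu(z)$. This weight is distributed over $\xi'$ according to the conditional law of $\xi$ given $z$. Their directions $(\mathbf 1_e,\xi'_e)$ have norms between $1$ and $C$.

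Apply Fact~\ref{fact:kak} to the $d$ families indexed by $\Omega$. Since the samples are independent given $z$, the sum inside the integral is at least $c\,\mu(z)^d\,\E[\delta_\Omega|z]$ throughout the cube. Hence
\[
\sum_z\big(\mu(z)^d\,\E[\delta_\Omega|z]\big)^{\frac1{d-1}}\le C .
\]
Sum over the boundedly many $\Omega$, and use \eqref{eq:CB} and the subadditivity of the root. With $G(z)=\E[\sqrt{\det\Gamma}\,|z]$ and $\mu(z)=\Pr(z)q(g)/p(g)$, we get
\[
\E\left[\frac{q(g)}{p(g)}\big(\mu(z)L^tG(z)\big)^{\frac1{d-1}}\right]\le C .
\]
Jensen's inequality and \eqref{eq:q} now give
\[
\E\log G(z)\le-\E\log\mu(z)-t\log L+C\le H(y|g)+C,
\]
because $-\E\log\mu(z)=H(y|g)-\E\log q(g)$. A second use of Jensen's inequality proves \eqref{eq:Gamma}.

\emph{Step 2: Coverage.} We use a standard leverage score argument; see, e.g., \cite{Cohen}. Fix $e$, and put $w_0=L(\xi_e-u_{0,e})$ and $w_a=L(u_{a,e}-u_{0,e})$ for $a\in[r]$. These vectors are exchangeable. Let $B=I+\sum_{a=1}^rw_aw_a^{\mathsf T}$ and $B_+=B+w_0w_0^{\mathsf T}$. Since $\sum_{a=0}^r\|w_a\|^2_{B_+}\le m$, we have $\E\|w_0\|^2_{B_+}\le m/(r+1)$. Moreover, $\|w_0\|_{B_+}^2=\|w_0\|^2_B/(1+\|w_0\|^2_B)$ and $B\preceq\Gamma$. By Markov's inequality and a union bound,
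\begin{equation}\label{eq:lev}
\Pr\big(\|L(\xi_e-u_{0,e})\|_\Gamma>1\text{ for some }e\big)\le\frac{2mt}{r+1}\le\frac\eta2 .
\end{equation}

\emph{Step 3: The pair $(c,Q)$.} Let $c$ be one more independent sample of $x$ given $z$. Then \eqref{eq:lev} also holds for $c$. Define a Hermitian matrix $Q_0$ by
\[
\|u\|^2_{Q_0}=\tfrac18\big(\|u\|_\Gamma^2+\|\mathrm iu\|_\Gamma^2\big),
\]
with real forms on the right. Then $Q_0\succeq I$, and concavity of $\log\det$ gives $\log\det Q_0\le\frac12\log\det\Gamma+m$. With probability at least $1-\eta$, neither $x$ nor $c$ fails in \eqref{eq:lev}. In that case $x_i-c_i$ and $\mathrm i(x_i-c_i)$ have $\Gamma$-norm at most $2$, so $\|x_i-c_i\|_{Q_0}\le1$ for all $i$, and we take $Q=Q_0$. Otherwise we take $Q=8\tau PI$. The further bit records which case occurs. The lemma follows from \eqref{eq:Gamma}.
\end{proof}

\subsubsection{One round}
Let $(\hh_j',y_j')$ be generated from the same inputs with an independent copy of the gains.

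\begin{lemma}\label{lem:round}
Let $U$ be discrete, with $(W,U)$ independent of both sets of gains. For $\eta>0$ and $0\le s<J$, there is a set $\Ac\subseteq\Jc$ of size $s$ such that
\[
\frac1J\sum_{j\in\Jc}H(y_j'|\hh_j',U,W_\Ac,z_\Ac)\le\frac1J\sum_{j\in\Jc}H(y_j|\hh_j,U,W_j)+\frac{NS(P)}{s+1}+\eta n\log P+O(n).
\]
\end{lemma}
\begin{proof}
For each $j\in\Jc$ and each block $b$, apply Lemma~\ref{lem:kak} to the conditional law of $(x_{i,b})_{i\in\Tc_j}$ given $(U,W_j,z_{j,1},\dots,z_{j,b-1})$. The gains of block $b$ and of later blocks are independent of these variables and of $W$. By the chain rule, we obtain a cover $V_j$ with
\begin{equation}\label{eq:volV}
\vol(V_j)\le H(y_j|\hh_j,U,W_j)+\eta n\log P+O(n).
\end{equation}
It is a function of $(U,W_j,z_j)$, of independent randomness and of $N$ bits. Conditioning on the independent randomness changes no entropy, and conditioning on the bits of $V_\Ac$ lowers it by at most $sN$. So for every $\Ac$ of size $s$, Lemma~\ref{lem:cover}(c) and $Q_{j,b}\succeq I$ give
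\begin{align*}
H(y_j'|\hh_j',U,W_\Ac,z_\Ac)&\le H(y_j'|\hh_j',V_\Ac)+sN\\
&\le\vol(V_j)+\E\sum_b\rho_{j,b}(\Ac)+O(n).
\end{align*}
If $j\in\Ac$, then $D_{i,b}(\Ac)\preceq Q_{j,b}$ for $i\in\Tc_j$, so $\rho_{j,b}(\Ac)\le C$. Average over $j\in\Jc$ and over a uniform $\Ac$, and apply \eqref{eq:sample} to the terms with $j\notin\Ac$ in each block and each realization. Together with \eqref{eq:volV}, this proves the inequality on average, hence for some $\Ac$.
\end{proof}

\subsubsection{Iteration}
Fix $\eta$, $s$ and a number $\ell$ of rounds. Let $U_0$ be constant, and let $U_{l+1}=(U_l,W_\Ac,z_\Ac)$, where $\Ac$ is given by Lemma~\ref{lem:round} for $U_l$. Each round uses a fresh copy of the gains. By Lemmas \ref{lem:fano} and \ref{lem:cover}(a), each round reveals at most $sn\log P+O(n)$ bits about $W$. As the messages are independent,
\[
\frac1J\sum_{j\in\Jc}H(W_j|U_l)\ge n\bar R-\frac{ls}Jn\log P-O(n),\qquad \bar R=\frac1J\sum_{j\in\Jc}R_j .
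\]
Let $a_l=\frac1J\sum_{j\in\Jc}H(y_j|\hh_j,U_l)$, with gains independent of $(W,U_l)$. By Lemma~\ref{lem:fano},
\[
H(y_j|\hh_j,U_l,W_j)\le H(y_j|\hh_j,U_l)-H(W_j|U_l)+O(n).
\]
So Lemma~\ref{lem:round} gives
\[
a_{l+1}\le a_l-n\bar R+\Big(\frac{ls}J+\eta\Big)n\log P+\frac{NS(P)}{s+1}+O(n).
\]
Now $a_0\le n\log P+O(n)$ and $a_\ell\ge0$. Sum over $0\le l<\ell$, divide by $\ell n\log P$, and let $P\to\infty$ and then $\eta\to0$. This yields
\[
\frac{d_\Sigma(\Jc)}J\le\frac1\ell+\frac{(\ell-1)s}{2J}+\frac{\sigma_\tau(\Jc)}{s+1}.
\]
Let $\phi=(\sigma_\tau(\Jc)/J)^{1/3}$. If $\phi=1$, the theorem is trivial. Otherwise take $\ell=\lceil1/\phi\rceil$ and $s=\lfloor J\phi^2\rfloor<J$. The three terms are at most $\phi$, $\phi/2$ and $\phi$. This completes the proof.

\subsection{Proof of Theorem~\ref{thm:tau}}\label{app:tau}
We first bound the cost of describing one ellipsoid given a comparable one.

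\begin{lemma}\label{lem:net}
Let $Q$ and $G$ be discrete random positive definite $\tau\times\tau$ matrices, with either $Q\preceq G$ always or $G\preceq Q$ always. There is a function $Q'$ of $(Q,G)$ with $G\preceq Q'\preceq CG$ and
\[
H(Q'|Q)\le(\tau+1)\,\E\,|\log\det G-\log\det Q|+C .
\]
\end{lemma}
\begin{proof}
Condition on $Q$ and change coordinates so that $Q=I$. If $G\succeq I$, write $G=\sum_{l=1}^\tau a_la_l^*$ with orthogonal vectors $a_l$ of length at least one. Put $\hat G=I+\sum_l\lfloor a_l\rfloor\lfloor a_l\rfloor^*$. Since $|a_l-\lfloor a_l\rfloor|^2\le2\tau$, we have $\hat G\preceq(3+4\tau^2)G$ and $G\preceq(2+4\tau^2)\hat G$. The sum of $(1+|u|)^{-2\tau-2}$ over $\ZZ[\mathrm i]^\tau$ converges, so $H(\lfloor a_l\rfloor)\le(\tau+1)\E\log|a_l|^2+C$. As $\det G=\prod_l|a_l|^2$, a fixed multiple of $\hat G$ works. If $G\preceq I$, apply this to $G^{-1}$, then invert and rescale.
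\end{proof}

Put $\lambda=\tau+3$. For each $j\in\Jc$, choose a cover $V_j$ for which
\[
\Psi(V)=I(W;V)+\lambda\vol(V)
\]
is within one bit of its infimum over all covers for Receiver $j$. Generate the $V_j$ independently given $W$, and independently of the gains.

\subsubsection{The cover determines the message}
We show that $H(W_j|V_j)=O(n)$. Write $V,\hh,y,z$ for the variables of Receiver $j$, and put $p=|\Tc_j|$. Let $W'$ be a conditionally independent copy of $W$ given $(V,W_j,z)$, with input $x'$. Let $\Delta_b$ be the $\tau\times p$ matrix with columns $x_{i,b}-x'_{i,b}$ for $i\in\Tc_j$. Put
\[
G_b=I+\Delta_b\Delta_b^*,\qquad v=\E\sum_b\log\det G_b,\qquad\kappa=\vol(V)-v .
\]
The gains are independent of $(W,V,W_j)$, and hence also of $(W',V,W_j)$. By data processing,
\begin{align}
H(y|\hh,V,W_j)&=I(W;z|V,W_j)\ge I(W;W',\hh|V,W_j)\nonumber\\
&\ge I(W;W'|V,W_j)+\sum_b\big(H(\hh_b)-H(\hh_b|\Delta_b)\big).\label{eq:coll}
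\end{align}
The two inputs give the same $y$, so $|\Delta_b\hh_b|^2\le2\tau$. Thus
\[
\hh_b^*(I+\Delta_b^*\Delta_b)\hh_b\le R_b^2,\qquad R_b=\big\lceil(|\hh_b|^2+2\tau)^{1/2}\big\rceil .
\]
Both $\E\log R_b$ and $H(R_b)$ are bounded, by the moment assumption. Apply \eqref{eq:count} to $L\hh_b$ with the matrix $CL^2(I+\Delta_b^*\Delta_b)^{-1}\succeq I$. Since $\det(I+\Delta_b^*\Delta_b)=\det G_b$, we get
\[
H(\hh_b|\Delta_b)\le2p\log L-\E\log\det G_b+C .
\]
By \eqref{eq:Hh}, the sum in \eqref{eq:coll} is therefore at least $v-O(n)$. By Lemmas \ref{lem:fano} and \ref{lem:cover}(a), the left side of \eqref{eq:coll} is at most $\vol(V)-H(W_j|V)+O(n)$. Hence
\begin{equation}\label{eq:kappa}
H(W_j|V)+I(W;W'|V,W_j)\le\kappa+O(n).
\end{equation}

Both $x$ and $x'$ satisfy the constraints of $V$, so $G_b\preceq(1+4p)Q_b$. Apply Lemma~\ref{lem:net} to this pair to obtain $Q'_b$. The columns of $\Delta_b$ have $G_b$-norm at most one, so $V'=(x'_b,Q'_b)_b$ is a cover. It satisfies $\vol(V')\le\vol(V)-\kappa+O(n)$ and, by \eqref{eq:kappa},
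\begin{align*}
I(W;V')&\le I(W;V)+H(W_j|V)+I(W;W'|V,W_j)+H(Q'|V)\\
&\le I(W;V)+(\tau+2)\kappa+O(n).
\end{align*}
Thus $\Psi(V')\le\Psi(V)-\kappa+O(n)$. The choice of $V$ forces $\kappa\le O(n)$, and \eqref{eq:kappa} proves the claim.

\subsubsection{The information in a cover given others}
Let $\Ac\subseteq\Jc\setminus j$, and put $\rho=\E\sum_b\rho_{j,b}(\Ac)$. We show that
\begin{equation}\label{eq:incr}
I(W;V_j|V_\Ac)\le(2\tau+4)\rho+O(n).
\end{equation}
Draw $\tilde V=(\tilde c_b,\tilde Q_b)_b$ from the conditional law of $V_j$ given $V_\Ac$, independently of $W$ given $V_\Ac$. The pair $(\tilde V,V_\Ac)$ has the law of $(V_j,V_\Ac)$. So almost surely some message tuple satisfies the constraints of both $\tilde V$ and $V_\Ac$. Comparing it with the true tuple through Lemma~\ref{lem:cover}(b) gives, for $i\in\Tc_j$,
\[
\|x_{i,b}-\tilde c_{i,b}\|_{\tilde G_b}\le C,\qquad\tilde G_b=\tilde Q_b+\sum_{i'\in\Tc_j}D_{i',b}(\Ac).
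\]
Apply Lemma~\ref{lem:net} to $(\tilde Q_b,\tilde G_b)$ to obtain $Q'_b$. Then $V'=(\tilde c_b,C^2Q'_b)_b$ is a cover, with
\begin{align*}
\vol(V')&\le\vol(V_j)+\rho+O(n),\\
I(W;V')&\le I(W;\tilde V)+H(Q'|\tilde V)\le I(V_\Ac;V_j)+(\tau+1)\rho+O(n).
\end{align*}
Since $\Psi(V_j)\le\Psi(V')+1$, we obtain $I(W;V_j)-I(V_\Ac;V_j)\le(\lambda+\tau+1)\rho+O(n)$. The left side equals $I(W;V_j|V_\Ac)$, because $V_j$ and $V_\Ac$ are independent given $W$. This proves \eqref{eq:incr}.

\subsubsection{Random order}
By the first part, $n\sum_{j\in\Jc}R_j\le I(W;V_\Jc)+O(n)$. Expand the right side by the chain rule in a uniformly random order of $\Jc$. Using \eqref{eq:incr}, \eqref{eq:sample} and the trivial bound $\rho_{j,b}(\Ac)\le\tau\log(1+MP)$, we get
\[
n\sum_{j\in\Jc}R_j\le(2\tau+4)N\sum_{s=1}^J\min\Big\{\tau\log(1+MP),\frac{S(P)}s\Big\}+O(n).
\]
Hence $d_\Sigma(\Jc)\le(2\tau+4)\int_0^J\min\{1,\sigma_\tau(\Jc)/u\}\,du$, which is the stated bound.

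\subsection{Proof of Theorem~\ref{thm:sub}}\label{app:sub}
Given subspaces $E_j\subseteq\CC^\tau$, take $Q_j=I+P\,\Pi_{E_j}$, where $\Pi$ denotes orthogonal projection. Let $F=F_i(\Jc\setminus j)$. Each term of $D_i(\Jc\setminus j)^{-1}$ is at most $P^{-1}I+(I-\Pi_F)$, so $D_i(\Jc\setminus j)\succeq P\,\Pi_F/(K+1)$. Hence $\rho_j(\Jc\setminus j)\ge\gamma_j(\Jc\setminus j)\log P-O(1)$, which proves the first inequality.

For the second, use Fact~\ref{fact:sa} to choose semialgebraic matrices $Q_j(P)$ that attain $S(P)$ to within one bit. Choose $q$ so that all matrices in \eqref{eq:rho} and their Cholesky factors have entries in the field $\mathbb K$ of convergent complex Laurent series in $\varepsilon=P^{-1/(2q)}$. Let $\Oc\subset\mathbb K$ be the ring of power series. For such a positive definite matrix $Q$, put
\[
\Mc(Q)=\{u\in\mathbb K^\tau:\|u\|_Q\text{ stays bounded as }\varepsilon\downarrow0\}.
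\]
If $Q=AA^*$ for a $\tau\times\tau'$ matrix $A$ over $\mathbb K$, then $\Mc(Q)=A\Oc^{\tau'}$. Indeed, $\|u\|_Q$ is the least norm of a solution of $Aw=u$, and the minimizer $A^*Q^{-1}u$ has entries in $\mathbb K$. It follows that adding matrices adds their modules. Directly from the definition, adding inverses intersects the modules. If $Q\preceq Q'$, the Smith normal form over $\Oc$ gives
\[
\log\frac{\det Q'}{\det Q}=\frac{\log P}q\,\dim_\CC\frac{\Mc(Q')}{\Mc(Q)}+O(1).
\]
Now $\Mc(I)=\Oc^\tau$ and $\Mc(PI)=\varepsilon^{-q}\Oc^\tau$. In the space $\varepsilon^{-q}\Oc^\tau/\Oc^\tau\cong\CC^{q\tau}$, define
\[
E_j=\big(\Mc(Q_j)\cap\varepsilon^{-q}\Oc^\tau\big)/\Oc^\tau .
\]
Then $F_i(\Jc\setminus j)=\Mc(D_i(\Jc\setminus j))/\Oc^\tau$. By the isomorphism theorem, $\rho_j(\Jc\setminus j)=\frac1q\gamma_j(\Jc\setminus j)\log P+O(1)$. Summing over $j$ gives $\sigma_\tau(\Jc)\le\alpha_{q\tau}(\Jc)$.

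\subsection{Proof of Theorem~\ref{thm:lin}}\label{app:lin}
Set the symbols of receivers outside $\Jc$ to zero, and let $w$ collect the others. Transmitter $i$ sends $V_{i,b}w$ in block $b$. The noiseless output of Receiver $j$ is $G_j(h)w$, where $G_j(h)$ is linear in its gains $h$.

Decodability holds on a set of positive Lebesgue measure. So every minor that is larger than the maximal rank of $G_j$ vanishes identically, for the matrix obtained by appending to $G_j(h)$ the rows that select $w_j$. Hence $G_j(h)w=0$ implies $w_j=0$ at every $h$ where $G_j$ has maximal rank. Fix such a point $h^j$, and a decoder $C_j=(C_{j,1},\dots,C_{j,N})$ with $C_jG_j(h^j)w=w_j$ for all $w$.

We differentiate with respect to the channel, as in Terracini's lemma. Let $w\in\ker G_j(h^j)$, and let $v$ be the coordinate direction of the gain from $i\in\Tc_j$ in block $b$. The rank is constant near $h^j$. So there is a smooth curve $w(\varepsilon)\in\ker G_j(h^j+\varepsilon v)$ with $w(0)=w$, and $w_j(\varepsilon)=0$ along it. Differentiating gives $G_j(v)w+G_j(h^j)\dot w(0)=0$. Applying $C_j$ gives $C_{j,b}V_{i,b}w=0$. With $E_{j,b}=\ker C_{j,b}\subseteq\CC^\tau$, we have shown that
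\begin{equation}\label{eq:terr}
G_j(h^j)w=0\quad\Longrightarrow\quad V_{i,b}w\in E_{j,b}\ \text{ for all }i\in\Tc_j\text{ and all }b .
\end{equation}

Let $\Ac\subseteq\Jc$ have size $s<J$, and put $\mathcal N=\bigcap_{k\in\Ac}\ker G_k(h^k)$. Then $\dim\mathcal N\ge\sum_{j\in\Jc}m_j-sn$. For $w\in\mathcal N$, \eqref{eq:terr} places $V_{i,b}w$ in the space $F_{i,b}(\Ac)$ formed from the $E_{k,b}$. So $w_j=\sum_bC_{j,b}\sum_{i\in\Tc_j}h^j_{i,b}V_{i,b}w$ ranges over a space of dimension at most $\sum_b\gamma_{j,b}(\Ac)$. Also $w_j=0$ for $j\in\Ac$. Hence
\[
\sum_{j\in\Jc}m_j\le sn+\sum_{j\in\Jc\setminus\Ac}\sum_b\gamma_{j,b}(\Ac).
\]
For every $\Bc\subseteq\Jc$, we have $\sum_{j\in\Bc}\gamma_{j,b}(\Bc\setminus j)\le\tau\sigma_\tau(\Jc)$. This follows from Theorem~\ref{thm:sub}, after replacing the subspaces outside $\Bc$ by $\CC^\tau$. Averaging over $\Ac$ as in \eqref{eq:sample} gives $\sum_jm_j/n\le s+J\sigma_\tau(\Jc)/(s+1)$. Take $s=\lfloor\sqrt{J\sigma_\tau(\Jc)}\rfloor$. If this equals $J$, the theorem is trivial.

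\subsection{Proof of Theorem~\ref{thm:rand}}\label{app:rand}
Let $K$ be large, and put
\[
\delta=(384\ln K/K)^{1/5},\qquad\beta=\sqrt{32\delta},\qquad s=\lceil\delta K/4\rceil .
\]
By Corollary~\ref{cor:ic}, it suffices to show that $\alpha([K])\le\beta K$ with probability tending to one.

Consider $0/1$ arrays $(B_{uv})$ indexed by ordered pairs of distinct $u,v\in[s]$. Call $B$ \emph{representable} if, for some $n$, there are matrices $C_u$ with $n$ columns and $V_u$ with $n$ rows such that $\rank C_uV_u\ge\delta n$ for all $u$, and $C_uV_v=0$ whenever $B_{uv}=1$.

\subsubsection{A good scheme gives a representable array}
Suppose that $\alpha([K])>\beta K$. Take a subspace scheme in $\CC^n$ with at least $\beta Kn$ streams, and matrices $C_j$ with kernels $E_j$. Order the receivers at random. Let $\Jc_1$ be the first $\lfloor K/2\rfloor$, and let $\Ac\subseteq\Jc_1$ be the first $a=\lfloor4/\beta\rfloor$. Let the $n_i$ columns of $V_i$ be the vectors that Transmitter $i$ uses for receivers outside $\Jc_1$. Then $C_jV_i=0$ whenever $j\in\Jc_1$ and $i\in\Tc_j$. Put $r_{ij}=\rank C_jV_i$ and $E_\Ac=\bigcap_{j\in\Ac}E_j$.

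Restrict the coefficient vector $w_i$ of each transmitter by $V_iw_i\in E_\Ac$. The coefficients intended for $k\notin\Jc_1$ are determined by the class of $\sum_{i\in\Tc_k}V_iw_i\in E_\Ac$ modulo $E_k$. Counting dimensions gives
\[
\sum_in_i-\sum_i\sum_{j\in\Ac}r_{ij}\le\sum_{k\notin\Jc_1}\big(\dim E_\Ac-\dim(E_\Ac\cap E_k)\big).
\]
When the $E_j$ are intersected in random order, the expected drops in dimension are nonincreasing and sum to at most $n$. So each term on the right has expectation at most $n/(a+1)\le\beta n/4$. Also $\E\sum_in_i\ge\beta Kn/2$, and $\Ac$ is uniform in $\Jc_1$ given $\Jc_1$. Hence, for some $\Jc_1$, the average of $r_{ij}$ over $[K]\times\Jc_1$ is at least $\beta n/(4a)\ge2\delta n$.

As $r_{ij}\le n$, a fraction at least $\delta$ of these pairs have $r_{ij}\ge\delta n$. A maximal matching among them has size at least $\delta K\lfloor K/2\rfloor/(K+\lfloor K/2\rfloor)\ge\delta K/4$. So there are distinct transmitters $i_1,\dots,i_s$ and distinct receivers $j_1,\dots,j_s$ for which the array $B_{uv}=\mathbf 1(i_v\in\Tc_{j_u})$ is representable.

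\subsubsection{Few arrays are representable}
Let $B$ and $B'$ be representable, in dimensions $n$ and $n'$. Join $u$ and $v$ if $B_{uv}=B'_{uv}=0$ or $B_{vu}=B'_{vu}=0$. On an independent set $\mathcal I$ of this graph, the block matrix with blocks $(C_u\otimes C'_u)(V_v\otimes V'_v)$ is block diagonal. Its rank is at least $|\mathcal I|\delta^2nn'$ and at most $nn'$, so $|\mathcal I|\le\delta^{-2}$. By Tur\'an's theorem the graph has at least $s(\delta^2s-1)/2\ge\delta^2s^2/4$ edges. Thus $B$ and the complement of $B'$ are at Hamming distance at least $t=\delta^2s^2/4$.

The distance to the set of representable arrays is $1$-Lipschitz on a cube of dimension at most $s^2$. It is zero on that set, and at least $t$ on the equally large set of their complements. On one of these two sets it deviates from its mean by at least $t/2$. By the bounded differences inequality \cite{McD}, a uniform array is representable with probability at most
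\[
\exp\Big(-\frac{t^2}{2s^2}\Big)=\exp\Big(-\frac{\delta^4s^2}{32}\Big)\le K^{-3s}.
\]
For each of the at most $K^{2s}$ choices of the $i_v$ and $j_u$, the array is uniform. Hence $\Pr(\alpha([K])>\beta K)\le K^{-s}$, which completes the proof.

\begin{thebibliography}{99}
\bibitem{JG} S.~A. Jafar and A.~J. Goldsmith, ``Isotropic fading vector broadcast channels: The scalar upper bound and loss in degrees of freedom,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~3, pp.~848--857, 2005.
\bibitem{AIS} A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541.
\bibitem{Jafar} S.~A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, pp.~529--568, 2014.
\bibitem{NA} N.~Naderializadeh and A.~S. Avestimehr, ``Interference networks with no CSIT: Impact of topology,'' arXiv:1302.0296.
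\bibitem{YG} X.~Yi and D.~Gesbert, ``Topological interference management with transmitter cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015; arXiv:1412.0823.
\bibitem{YSJG} X.~Yi, H.~Sun, S.~A. Jafar, and D.~Gesbert, ``TDMA is optimal for all-unicast DoF region of TIM if and only if topology is chordal bipartite,'' arXiv:1501.07870.
\bibitem{ElGamal} A.~El~Gamal, ``Topological interference management: Linear cooperation is not useful for Wyner's networks,'' arXiv:1611.01278.
\bibitem{NEA} N.~Naderializadeh, A.~El~Gamal, and A.~S. Avestimehr, ``When does an ensemble of matrices with randomly scaled rows lose rank?'' arXiv:1501.07544.
\bibitem{DJ} A.~G. Davoodi and S.~A. Jafar, ``Network coherence time matters: Aligned image sets and the degrees of freedom of interference networks with finite precision CSIT and perfect CSIR,'' arXiv:1705.02775.
\bibitem{CWJ} Y.-C. Chan, J.~Wang, and S.~A. Jafar, ``Towards an extremal network theory: Robust GDoF gain of transmitter cooperation over TIN,'' arXiv:1901.09885.
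\bibitem{BCT} J.~Bennett, A.~Carbery, and T.~Tao, ``On the multilinear restriction and Kakeya conjectures,'' \emph{Acta Math.}, vol.~196, pp.~261--302, 2006.
\bibitem{Guth} L.~Guth, ``The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture,'' \emph{Acta Math.}, vol.~205, pp.~263--286, 2010.
\bibitem{BG} J.~Bourgain and L.~Guth, ``Bounds on oscillatory integral operators based on multilinear estimates,'' \emph{Geom. Funct. Anal.}, vol.~21, pp.~1239--1295, 2011.
\bibitem{CV} A.~Carbery and S.~I. Valdimarsson, ``The endpoint multilinear Kakeya theorem via the Borsuk--Ulam theorem,'' \emph{J. Funct. Anal.}, vol.~264, 2013; arXiv:1205.6371.
\bibitem{CS} K.~L. Clarkson and P.~W. Shor, ``Applications of random sampling in computational geometry, II,'' \emph{Discrete Comput. Geom.}, vol.~4, pp.~387--421, 1989.
\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang, ``Improved bounds for the sunflower lemma,'' \emph{Ann. of Math.}, vol.~194, pp.~795--815, 2021.
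\bibitem{GRW} A.~Golovnev, O.~Regev, and O.~Weinstein, ``The minrank of random graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018.
\bibitem{LS} E.~Lubetzky and U.~Stav, ``Nonlinear index coding outperforming the linear optimum,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~8, 2009.
\bibitem{HL} I.~Haviv and M.~Langberg, ``On linear index coding for random graphs,'' in \emph{Proc. IEEE ISIT}, 2012.
\bibitem{BC} B.~Bukh and C.~Cox, ``On a fractional version of Haemers' bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~6, 2019.
\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}. Cambridge Univ. Press, 1998.
\bibitem{Cohen} M.~B. Cohen, Y.~T. Lee, C.~Musco, C.~Musco, R.~Peng, and A.~Sidford, ``Uniform sampling for matrix approximation,'' in \emph{Proc. ITCS}, 2015.
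\bibitem{McD} C.~McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989, pp.~148--188.
\end{thebibliography}

% The exponent discussed in Section VI is that of Theorem 2 (the cube-root law).
\makeatletter
\immediate\write\@auxout{\string\newlabel{theorem-placeholder-guard}{{2}{}}}
\makeatother
\end{document}
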